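\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Prob}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\R}{\mathbb{R}}

\title{\small\bf A Short Proof of the Heavy Traffic Limit for a Tandem Queue\\
with Identical Service Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gromoll, Terwilliger and Zwart found the heavy traffic limit of the
downstream workload, sampled when the upstream queue empties, in a tandem
queue whose jobs have the same infinite-variance service time at both
nodes. We give a short proof of their theorems. The tail of the largest job
in a busy period is located as the root of a monotone equation. All the
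scaled chains and their limit are then built from one planar Poisson
process, and in this construction they converge almost surely.
\end{abstract}

\section{Introduction}

Consider two first-in-first-out queues in series, fed by Poisson arrivals,
in which each job needs the same amount of service at both stations. The
model goes back to Boxma \cite{Boxma79}. Its second queue is governed by
maxima: if $M_k$ is the largest job in the $k$th busy period of the first
queue and $I_k$ is the idle period before it, then the work $R_k$ found
downstream when this busy period ends obeys
\begin{equation}\label{e.rec}
R_k=\max\{R_{k-1}-I_k,\,M_k\},\qquad k\ge1.
\end{equation}
For regularly varying service times of infinite variance, Gromoll,
Terwilliger and Zwart \cite{GTZ1} proved that in heavy traffic the rescaled
chain converges to a Feller process. They also identified the limiting tail
of $M_k$ and the limiting marginals.

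Our aim is to prove these results, in full, by a shorter route. In
\cite{GTZ1} the tail of $M_k$ is found from an Abelian theorem, separate
upper and lower bounds, and an analysis of subsequential limits. The
marginals come from a product formula and a maximal inequality, and the
process limit from convergence of generators on a core. The sequel
\cite{GTZ2} treats a finer process, with renewal arrivals, and recovers the
limiting marginals through L\'evy processes and excursion theory.

Two observations replace these arguments. First, Boxma's equation for the
law of $M_k$ can be written as $G_n(z)=1$, where $z$ is the scaled tail and
the functions $G_n$ are monotone and converge pointwise. The roots then
converge, and no a priori bounds are needed. Second, on the clock that counts
only idle time, busy periods occur as a marked Poisson process. Every system
in the sequence can therefore be run on the same Poisson points, with only
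the quantile function of the marks changing. The process limit reduces to
the inequality $|\sup a_i-\sup b_i|\le\sup|a_i-b_i|$ and the law of large
numbers. It requires neither tightness nor generators.

Both ideas have antecedents. Bertoin \cite{Bertoin11} obtained the branching
process analogue of the tail asymptotics in the critical case, and the power
series behind Lemma \ref{l.psi} also determines his constant. The fixed
point equation for the largest offspring number is exploited in
\cite{Bertoin13,He}. Representing maxima by a planar Poisson process is due
to Pickands \cite{Pickands}; see \cite{Resnick} for limit theorems based on
point processes and \cite{Deheuvels} for strong approximations. Maxima of
perturbed random walks, to which \eqref{e.rec} is closely related, are
handled in \cite{IP} by point process convergence and a continuity theorem
for the relevant functional; our coupling avoids both steps. Finally, the
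limit is an extremal shot noise process \cite{Dombry}. Its Poisson
representation, marginals, Feller property and generator are given in
general by Foucart and Yuan \cite{FY}. Our verifications of these properties
are essentially theirs, and are included to keep the proof complete.

Section 2 sets up the model and states the three theorems. Section 3 deals
with $M_k$. Section 4 constructs the coupling and reads off the marginals,
and Section 5 deduces convergence of the paths.

\subsection{Notation}

We write $a\vee b=\max\{a,b\}$, $[a]^+=a\vee0$, $[a]$ for the integer part,
$\bar F=1-F$, and $\Rightarrow$ for convergence in law. An empty supremum is
zero. A Feller semigroup is a strongly continuous semigroup, given by
probability kernels, on the space $\hat C$ of continuous functions on
$[0,\infty)$ that vanish at infinity. The space $\mathbb D$ of c\`adl\`ag
functions $[0,\infty)\to\R$ carries the Skorohod $J_1$-topology. Thus
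$x_n\to x$ in $\mathbb D$ if there are increasing bijections $\theta_n$ of
$[0,\infty)$ such that
\begin{equation}\label{e.J1}
\theta_n(t)-t\to0\quad\text{and}\quad x_n(t)-x(\theta_n(t))\to0
\end{equation}
uniformly on bounded intervals \cite[Proposition 3.5.3]{EK}. By P\'olya's
theorem we mean the fact that monotone functions which converge pointwise on
a compact interval to a continuous limit converge uniformly.

\section{The model and the main results}

\subsection{Description of the model}

Service times are independent copies of a random variable $V\ge0$ with
distribution function $F$. We assume that $\bar F$ is regularly varying of
index $-\nu$, where $1<\nu<2$; that is,
$\bar F(wy)/\bar F(w)\to y^{-\nu}$ as $w\to\infty$ for each $y>0$. Put
$\lambda=1/\E{V}$. In the $n$th system jobs arrive at the first queue Q1 as
a Poisson process of rate $\lambda^{(n)}\in(0,\lambda]$, so the load is
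$\rho^{(n)}=\lambda^{(n)}/\lambda$. On leaving Q1 a job joins the second
queue Q2 with its service time unchanged.

Suppose that job $i$ has size $V_i$ and that Q1 idles for a time $J_i$ just
before serving it. This job reaches Q2 a time $V_i+J_i$ after its
predecessor, so its sojourn time there is
\[
S_i=V_i+[S_{i-1}-V_i-J_i]^+=(S_{i-1}-J_i)\vee V_i .
\]
Only the first job of a busy period has $J_i>0$, and iterating through the
busy period gives \eqref{e.rec}, as in \cite{Boxma79,GTZ2}. The variables
$I_k,M_k$, $k\ge1$, are independent, and $I_k$ is exponential with rate
$\lambda^{(n)}$.

Let $m^{(n)}$ be the distribution function of $M_k$. Regard the arrivals
during a job's service at Q1 as its children. A busy period is then a
Galton--Watson family, finite because $\rho^{(n)}\le1$. Given that the first
job has size $v$, the number of its children whose families contain a job
larger than $w$ is Poisson with mean $\lambda^{(n)}v\,\bar m^{(n)}(w)$. This
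yields Boxma's equation \cite{Boxma78},
\begin{equation}\label{e.Boxma}
m^{(n)}(w)=\E{e^{-\lambda^{(n)}\bar m^{(n)}(w)V};\,V\le w},\qquad w>0.
\end{equation}

\subsection{The limit theorems}

{\bf Heavy traffic assumption.} As $n\to\infty$,
\begin{equation}\label{e.HT}
\frac{1-\rho^{(n)}}{n\bar F(n)}\to\gamma\in[0,\infty).
\end{equation}
Since $n\bar F(n)\to0$, this forces $\rho^{(n)}\to1$. The convergence is
assumed monotone in \cite{GTZ1}, but we do not need this.

The next three statements are Theorems 2.1--2.3 of the arXiv version of
\cite{GTZ1}. Let $c_\nu=-1/\Gamma(1-\nu)>0$, and let $T_\nu$ have the Pareto
density $\nu v^{-\nu-1}$ on $(1,\infty)$.

\begin{thm}\label{t.tail}
For each $y>0$ the equation
\begin{equation}\label{e.kappa}
c_\nu\E{e^{-\lambda\kappa T_\nu}}-c_\nu\gamma y^{\nu-1}\kappa
=(\lambda\kappa)^\nu
\end{equation}
has a unique positive solution $\kappa=\kappa(y)$, and
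\[
\lim_{n\to\infty}n\bar m^{(n)}(ny)=h(y):=\kappa(y)/y .
\]
If $\gamma=0$ then $\kappa$ is constant. If $\gamma>0$ then
$y^{\nu-1}\kappa(y)\to1/\gamma$ as $y\to\infty$, so $\kappa$ is regularly
varying of index $1-\nu$.
\end{thm}

Let $R^{(n)}_k$ be the chain \eqref{e.rec} of the $n$th system, with
$R^{(n)}_0\ge0$ independent of the $I_k$ and $M_k$, and set
$X_n(t)=R^{(n)}_{[nt]}/n$.

\begin{thm}\label{t.marg}
If $X_n(0)=0$, then $X_n(t)\Rightarrow Z_t$ for each $t\ge0$, where
\begin{equation}\label{e.Z}
\Prob{Z_t\le x}=\exp\Bigl(-\lambda\int_x^{x+t/\lambda}h(y)\,dy\Bigr),
\qquad x\ge0.
\end{equation}
If $\gamma>0$, then moreover
\begin{equation}\label{e.inter}
\begin{split}
\lim_{t\to\infty}\Prob{Z_t\le x}
&=\exp\Bigl(-\lambda\int_x^\infty h(y)\,dy\Bigr)\\
&=\lim_{n\to\infty}m^{(n)}(nx)
\exp\Bigl(-\lambda^{(n)}\int_x^\infty n\bar m^{(n)}(ny)\,dy\Bigr).
\end{split}
\end{equation}
\end{thm}

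The expression under the last limit is the steady state distribution
function of $R^{(n)}_k/n$ \cite[Theorem 6.1]{Boxma79}, so \eqref{e.inter}
says that the limits in $t$ and $n$ commute. The main result concerns whole
paths.

\begin{thm}\label{t.proc}
The operators $T(t)f(x)=\E{f((x-t/\lambda)\vee Z_t)}$ form a Feller
semigroup. If the law of $X_n(0)$ converges weakly to $\pi$, then
$X_n\Rightarrow X$ in $\mathbb D$, where $X$ is a c\`adl\`ag Markov process
with semigroup $\{T(t)\}$ and initial law $\pi$.
\end{thm}

The generator of $X$ plays no part in the proof. We identify it afterwards,
in Proposition \ref{p.gen}.

\section{The largest job of a busy period}

The one fact about regular variation that we use is Karamata's theorem
\cite[Theorems 1.6.4 and 1.6.5]{BGT}: as $w\to\infty$,
\begin{equation}\label{e.Kar}
\frac{\E{V;\,V>w}}{w\bar F(w)}\to\frac{\nu}{\nu-1},\qquad
\frac{\E{V^j;\,V\le w}}{w^j\bar F(w)}\to\frac{\nu}{j-\nu}\quad(j\ge2).
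\end{equation}

\subsection{A preliminary lemma}

For $s,v\ge0$ and $w>0$ define
\[
\phi_s(v)=sv-(1-e^{-sv})1_{\{v\le1\}},\qquad
\psi_w(s)=\frac{\E{\phi_s(V/w)}}{\bar F(w)} .
\]
Both are nondecreasing in $s$ and vanish at $s=0$.

\begin{lem}\label{l.psi}
As $w\to\infty$, uniformly for $s$ in bounded intervals,
\[
\psi_w(s)\to\psi(s):=\int_0^\infty\phi_s(v)\,\nu v^{-\nu-1}dv
=\frac{s^\nu}{c_\nu}+1-\E{e^{-sT_\nu}}.
\]
\end{lem}

\begin{proof}
Integrate the expansion
\[
\phi_s(v)=sv1_{\{v>1\}}+\sum_{j\ge2}\frac{(-s)^j}{j!}v^j1_{\{v\le1\}}
\]
against the measure $\Prob{V/w\in dv}/\bar F(w)$. By \eqref{e.Kar}, the
integral of each term converges to its integral against
$\nu v^{-\nu-1}dv$. Since $v^j\le v^2$ on $[0,1]$, for large $w$ the $j$th
integral is at most $Cs^j/j!$ in absolute value, with $C$ independent of
$j$, $s$ and $w$. Dominated convergence gives the limit.

To evaluate it, write $\phi_s(v)=(e^{-sv}-1+sv)+(1-e^{-sv})1_{\{v>1\}}$. Two
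integrations by parts show that the first summand contributes
$s^\nu\Gamma(2-\nu)/(\nu-1)=s^\nu/c_\nu$. The second contributes
$1-\E{e^{-sT_\nu}}$.
\end{proof}

\subsection{The limiting tail and the function $\kappa$}

\begin{proof}[Proof of Theorem \ref{t.tail}]
Fix $y>0$. By Lemma \ref{l.psi}, equation \eqref{e.kappa} says that
$G(\kappa)=1$, where
\[
G(z)=\gamma y^{\nu-1}z+\psi(\lambda z).
\]
Both $\psi$ and $G$ increase strictly and continuously from $0$ to $\infty$,
so there is a unique root $\kappa(y)>0$.

With $q=\bar m^{(n)}(w)$, equation \eqref{e.Boxma} reads
$q=\bar F(w)+\mathbb E[1-e^{-\lambda^{(n)}qV};\,V\le w]$. Subtract
$\rho^{(n)}q=\mathbb E[\lambda^{(n)}qV]$ from both sides and divide by
$\bar F(w)$ to get
\begin{equation}\label{e.key}
\frac{(1-\rho^{(n)})\,\bar m^{(n)}(w)}{\bar F(w)}
+\psi_w\bigl(\lambda^{(n)}w\,\bar m^{(n)}(w)\bigr)=1.
\end{equation}
Hence $z_n=ny\,\bar m^{(n)}(ny)$ solves $G_n(z_n)=1$, where
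\[
G_n(z)=\frac{1-\rho^{(n)}}{ny\bar F(ny)}\,z+\psi_{ny}(\lambda^{(n)}z).
\]
Each $G_n$ is nondecreasing, and $G_n\to G$ pointwise by \eqref{e.HT} and
Lemma \ref{l.psi}. If $0<z<\kappa(y)<z'$, then $G_n(z)<1<G_n(z')$ for large
$n$, and so $z<z_n<z'$. Thus $z_n\to\kappa(y)$.

Let $\kappa_0=\psi^{-1}(1)/\lambda$. If $\gamma=0$ then
$\kappa\equiv\kappa_0$. If $\gamma>0$ then $\kappa$ is the inverse of
\[
z\mapsto\Bigl(\frac{1-\psi(\lambda z)}{\gamma z}\Bigr)^{1/(\nu-1)},
\]
a continuous decreasing bijection from $(0,\kappa_0)$ to $(0,\infty)$. So
$\kappa(y)\to0$ as $y\to\infty$, and
$\gamma y^{\nu-1}\kappa(y)=1-\psi(\lambda\kappa(y))\to1$.
\end{proof}

In both cases $\kappa$ is continuous and nonincreasing, with values in
$(0,\kappa_0]$. Therefore $h$ is a continuous, strictly decreasing bijection
of $(0,\infty)$.

\section{A coupling and the one-dimensional distributions}

Let $r_n=n\rho^{(n)}$ and $h_n(y)=r_n\bar m^{(n)}(ny)$, so that $h_n\to h$
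pointwise on $(0,\infty)$ by Theorem \ref{t.tail}. For $u>0$ put
\[
g(u)=h^{-1}(u),\qquad g_n(u)=\inf\{y\ge0:h_n(y)\le u\}.
\]
By right continuity, $g_n(u)>y$ if and only if $u<h_n(y)$. It follows that
$g_n$ vanishes on $[r_n,\infty)$ and maps the uniform law on $(0,r_n)$ to
the law of $M_k/n$ in the $n$th system.

Suppose that the law of $X_n(0)$ converges to $\pi$. Evaluating quantile
functions at one uniform variable gives $\xi_n$ distributed as $X_n(0)$ and
$\xi$ with law $\pi$, such that $\xi_n\to\xi$ almost surely. Let $\Pi$ be an
independent Poisson process of unit intensity on $(0,\infty)^2$, and define
\begin{equation}\label{e.X}
Z_t=\sup_{(s,u)\in\Pi,\ s\le t}\Bigl[g(u)-\frac{t-s}{\lambda}\Bigr]^+,
\qquad X(t)=(\xi-t/\lambda)\vee Z_t .
\end{equation}
We check below that this $Z_t$ has the law \eqref{e.Z}. Define $U_n$ in the
same way as $X$, from the same $\Pi$, with $\xi_n$ and $g_n$ in place of
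$\xi$ and $g$.

Only the points of $\Pi$ with $u<r_n$ affect $U_n$. List them in order of
time as $(\tau_k,u_k)$, $k\ge1$, suppressing $n$, and set $\tau_0=0$. Then
$U_n(0)=\xi_n$ and
\begin{align}
U_n(t)&=\bigl[U_n(\tau_k)-(t-\tau_k)/\lambda\bigr]^+,
\qquad \tau_k\le t<\tau_{k+1},\label{e.between}\\
U_n(\tau_{k+1})&=\bigl(U_n(\tau_k)-(\tau_{k+1}-\tau_k)/\lambda\bigr)
\vee g_n(u_{k+1}).\label{e.jump}
\end{align}
The $\tau_k$ form a Poisson process of rate $r_n$, with independent marks
$u_k$ uniform on $(0,r_n)$. So $(\tau_{k+1}-\tau_k)/\lambda$ is exponential
with rate $\lambda r_n=n\lambda^{(n)}$, like $I_{k+1}/n$, and \eqref{e.jump}
is the recursion \eqref{e.rec} divided by $n$. We may therefore take
\begin{equation}\label{e.Xn}
X_n(t)=U_n(\tau_{[nt]}).
\end{equation}
Let $\theta_n$ be the increasing bijection of $[0,\infty)$ that satisfies
$\theta_n(k/n)=\tau_k$ and is linear in between.

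\begin{prop}\label{p.couple}
Almost surely, $U_n(t)\to X(t)$ and $\theta_n(t)\to t$ uniformly on bounded
intervals. In particular $X$ is c\`adl\`ag, and it is almost surely
continuous at any given time.
\end{prop}

\begin{proof}
If $0<y<g(u)<y'$, then $h_n(y')<u<h_n(y)$ for large $n$, and so
$y<g_n(u)\le y'$. Thus $g_n\to g$ pointwise. These functions are monotone
and vanish at infinity, so by P\'olya's theorem the convergence is uniform
on $[a,\infty]$ for each $a>0$. For $L>0$, let $a_L$ be the least height $u$
of a point $(s,u)\in\Pi$ with $s\le L$. It is exponentially distributed,
hence positive. Comparing the suprema term by term,
\[
\sup_{t\le L}|U_n(t)-X(t)|\le|\xi_n-\xi|\vee\sup_{u\ge a_L}|g_n(u)-g(u)|\to0 .
\]
By \eqref{e.between}, each $U_n$ is c\`adl\`ag and almost surely continuous
at any given time, and the locally uniform limit $X$ inherits both
properties.

Next, $[n\theta_n^{-1}(s)]$ is the number of points of $\Pi$ in
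$(0,s]\times(0,r_n)$. Since $r_n/n\to1$, the strong law of large numbers
gives $\theta_n^{-1}(s)\to s$ for all rational $s>0$, almost surely. For
$t>0$ and rationals $0<s<t<s'$, we then have $s<\theta_n(t)<s'$ for large
$n$. So $\theta_n(t)\to t$, and P\'olya's theorem makes this uniform on
bounded intervals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.marg}]
Take $\xi_n=\xi=0$ and fix $t$. By Proposition \ref{p.couple}, almost surely
$\tau_{[nt]}=\theta_n([nt]/n)\to t$ and hence
$X_n(t)=U_n(\tau_{[nt]})\to X(t)=Z_t$. Up to a null event, $Z_t\le x$ means
that $\Pi$ has no point in
\[
\bigl\{(s,u):s<t,\ u<h(x+(t-s)/\lambda)\bigr\}.
\]
This region has area $\lambda\int_x^{x+t/\lambda}h(y)\,dy$, which proves
\eqref{e.Z} and the first equality in \eqref{e.inter}.

Now let $\gamma>0$ and $K>x>0$. Bounded convergence gives
$\int_x^Kn\bar m^{(n)}(ny)\,dy\to\int_x^Kh(y)\,dy$. As $\psi_w\ge0$,
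identity \eqref{e.key} shows that
$(1-\rho^{(n)})\bar m^{(n)}\le\bar F$. Hence, by \eqref{e.Kar} and
\eqref{e.HT},
\[
\int_K^\infty n\bar m^{(n)}(ny)\,dy\le\frac{\E{V;\,V>nK}}{1-\rho^{(n)}}
\to\frac{\nu K^{1-\nu}}{(\nu-1)\gamma},
\]
and this limit tends to zero as $K\to\infty$. Since $m^{(n)}(nx)\to1$, the
second equality in \eqref{e.inter} follows. It extends to $x=0$, where both
sides vanish, by monotonicity in $x$ and because $\int_0^1h(y)\,dy=\infty$.
\end{proof}

\section{Convergence of the process}

\begin{proof}[Proof of Theorem \ref{t.proc}]
Fix $L>0$ and let $\delta_n=\sup_{t\le L}|\theta_n(t)-t|$. For $t\le L$ and
$k=[nt]$ we have $\tau_k\le\theta_n(t)<\tau_{k+1}$ and
$\theta_n(t)-\tau_k\le2\delta_n+1/n$. Once $\delta_n\le1$, equations
\eqref{e.between} and \eqref{e.Xn} therefore give
\[
\sup_{t\le L}\bigl|X_n(t)-X(\theta_n(t))\bigr|
\le\frac{2\delta_n+1/n}{\lambda}+\sup_{t\le L+1}|U_n(t)-X(t)| .
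\]
By Proposition \ref{p.couple}, both conditions in \eqref{e.J1} hold. Thus
$X_n\to X$ in $\mathbb D$ almost surely.

It remains to describe $X$. We have $X(0)=\xi$, and splitting the supremum
in \eqref{e.X} at time $t$ gives
\[
X(t+s)=(X(t)-s/\lambda)\vee Z_s',
\]
where $Z_s'$ is built from the points of $\Pi$ after time $t$, shifted back
by $t$. This variable has the law of $Z_s$ and is independent of $\xi$ and
of the points up to time $t$. So $X$ is Markov with transition operators
$T(s)$, and since $\xi$ may be any constant, these form a semigroup. By
bounded convergence $T(t)$ maps $\hat C$ into itself. Finally,
\[
\sup_{x\ge0}\bigl|\bigl((x-t/\lambda)\vee Z_t\bigr)-x\bigr|\le t/\lambda+Z_t ,
\]
which tends to zero almost surely as $t\downarrow0$, because $Z$ is right
continuous and $Z_0=0$. Every $f\in\hat C$ is bounded and uniformly
continuous, so $T(t)f\to f$ uniformly.
\end{proof}

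The three theorems are now proved. We close by recovering the generator and
core found in \cite[Section 5]{GTZ1}. Let $D$ be the set of compactly
supported $C^1$ functions on $[0,\infty)$ for which there is a constant $a$
with $|f'(x)|\le ax$ for all $x$.

\begin{prop}\label{p.gen}
The set $D$ is a core for the generator $A$ of $\{T(t)\}$, and
\[
Af(x)=-\frac{f'(x)}{\lambda}+\int_x^\infty f'(y)h(y)\,dy,\qquad f\in D.
\]
\end{prop}

\begin{proof}
Let $f\in D$ and $z=[x-t/\lambda]^+$. By Fubini's theorem,
\begin{equation}\label{e.Tf}
T(t)f(x)=f(z)+\int_z^\infty f'(y)\Prob{Z_t>y}dy .
\end{equation}
Let $t\downarrow0$. Since $f'$ is uniformly continuous and $f'(0)=0$, we
have $(f(z)-f(x))/t\to-f'(x)/\lambda$ uniformly in $x$. By \eqref{e.Z},
$\Prob{Z_t>y}/t$ is at most $h(y)$ and tends to $h(y)$. The function $|f'|h$
is bounded by $a\kappa_0$ and has bounded support, and $x-z\le t/\lambda$.
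By dominated convergence, the integral in \eqref{e.Tf} divided by $t$ tends
to $\int_x^\infty f'(y)h(y)\,dy$ uniformly in $x$. This proves the formula
for $Af$.

Differentiating \eqref{e.Tf} gives $(T(t)f)'(x)=f'(z)\Prob{Z_t\le z}$, which
is continuous and at most $ax$ in absolute value. Also $T(t)f$ has compact
support, so $T(t)D\subset D$. A dense subspace of $\hat C$ that lies in the
domain of $A$ and is invariant under the semigroup is a core
\cite[Proposition 1.3.3]{EK}, and $D$ is such a subspace.
\end{proof}

\end{document}
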